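\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\id{\mathrm{id}}

\title[Automorphisms modulo two primes]{Arithmetic hyperbolicity: automorphisms modulo two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Javanpeykar's theorem that an arithmetically hyperbolic projective variety has a finite automorphism group. The arithmetic part of the proof uses only Noether normalization and a congruence modulo two primes. This one argument replaces Amerik's theorem on infinite orbits, Chevalley's structure theorem, and the theorem of Frey--Jarden.
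\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Consider a projective variety over $\overline{\mathbb{Q}}$ which has only finitely many points over each number field of definition. Javanpeykar \cite{J} proved that its automorphism group is finite, and did the same over every algebraically closed field of characteristic zero. In this note we prove his theorem, in the same generality, with basic commutative algebra in place of $p$-adic dynamics and the arithmetic of abelian varieties.

\subsection{Automorphisms}
Fix an algebraically closed field $k$ of characteristic zero. As in \cite{J}, a variety $X$ over $k$ is called \emph{arithmetically hyperbolic} if $\mathcal{X}(A)$ is finite whenever $A\subset k$ is a $\ZZ$-finitely generated subring and $\mathcal{X}$ is a model of $X$ over $A$. Lang's conjectures \cite{Lang} predict that such a variety, if projective, is of general type. The main result of \cite{J} confirms a consequence of this prediction.

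\begin{theorem}[{Javanpeykar \cite[Theorem~1.2]{J}}]\label{thm:main}
The group $\Aut_k(X)$ is finite for every arithmetically hyperbolic projective variety $X$ over $k$.
\end{theorem}

Call an automorphism of a variety $Y$ \emph{pointwise periodic} if it has finite orbits on $Y(k)$. Arithmetic hyperbolicity forces every automorphism to be pointwise periodic. The difficulty is to bound the periods: when $k$ is countable, $Y(k)$ can be covered by countably many proper closed subsets. We give a direct proof of the following case of Amerik's theorem (see \cite{Amerik} and \cite[Theorem~6.2]{J}).

\begin{theorem}\label{thm:periodic}
A pointwise periodic automorphism of a variety over $k$ has finite order.
\end{theorem}

Applied to the map $(g,h)\mapsto (g,gh)$, the same theorem shows that a connected algebraic group with only torsion points is trivial. Together with the theorem of the base and the existence of Hilbert schemes, this yields the remaining step.

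\begin{theorem}[{Javanpeykar \cite[Theorem~1.4]{J}}]\label{thm:torsion}
A projective variety over $k$ whose automorphisms all have finite order has only finitely many automorphisms.
\end{theorem}

\subsection{Earlier work}
In \cite{J}, Theorem \ref{thm:periodic} is obtained by adapting Amerik's proof, which involves Cassels's embedding theorem, Hrushovski's theorem on Frobenius graphs, and the $p$-adic uniformization of orbits. For automorphisms one can do without Hrushovski's theorem by using the methods of Bell--Ghioca--Tucker \cite{BGT} and Poonen \cite{Poonen}. That route still requires an embedding into a $p$-adic field, analytic coordinates on a smooth residue disc, the interpolation of iterates, and the density of algebraic points in the disc. None of these steps occurs below. The proof of Theorem \ref{thm:torsion} in \cite{J} has a second arithmetic input, the theorem of Frey--Jarden \cite{FJ} on ranks of abelian varieties, which is reached through Chevalley's structure theorem. We need neither result. The later extension of Theorem \ref{thm:main} to rational self-maps by Javanpeykar--Xie \cite{JX} relies on both Amerik's theorem and Theorem \ref{thm:torsion}.

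The congruence argument we use is not new. It goes back to Minkowski \cite{Minkowski} for matrices, and to Bass--Lubotzky \cite{BL} for automorphisms of schemes. Fakhruddin \cite{Fakhruddin} applied such an argument to the closure of a periodic orbit. Closest to our proof is the work of Whang \cite{Whang}, who does so in two residue characteristics to bound the periodic orbits in $\mathcal{X}(A)$ for a fixed ring $A$. In our situation $\mathcal{X}(A)$ is finite, so a bound on these orbits does not suffice. Our observation is that the argument only needs points whose reductions have residue fields of bounded size, and that Noether normalization provides a dense set of such points on every variety.

We keep from \cite{J} the plan of showing first that $\Aut_k(X)$ is torsion, and the final use of the N\'eron--Severi group, a method which goes back at least to Lieberman \cite{Lieberman}. The results of \cite{J} on persistence and on non-invertible endomorphisms are not needed for Theorem \ref{thm:main}, and we do not treat them.

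\begin{con}
The field $k$ is always algebraically closed of characteristic zero. Varieties are integral, separated and of finite type over $k$; they may be singular. A \emph{model} of $X$ over a subring $A\subset k$ is a separated $A$-scheme $\mathcal{X}$ of finite type with an isomorphism $\mathcal{X}_k\cong X$. By \emph{spreading out} we mean that a finite diagram of varieties has a model over some $\ZZ$-finitely generated subring of $k$, in which isomorphisms, open immersions and finite morphisms remain such \cite[8.8.2 and 8.10.5]{EGA}.
\end{con}

\section{Pointwise periodic automorphisms have finite order}

We begin with the congruence argument, in the local form that we need; compare \cite[proof of Proposition~1]{Fakhruddin} and \cite[\S2.1]{Whang}.

\begin{lemma}\label{lem:local}
Let $(R,\mm)$ be a noetherian local ring, and let $\sigma$ be an automorphism of $R$ which is the identity on $R/\mm^2$. Let $\varphi\colon R\to k$ be a ring homomorphism with $\varphi\circ\sigma^\ell=\varphi$ for an integer $\ell\geq 1$ which is invertible in $R$. Then $\varphi\circ\sigma=\varphi$.
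\end{lemma}

\begin{proof}
The proper ideal $\bigcap_{i\in\ZZ}\ker(\varphi\circ\sigma^i)$ is $\sigma$-invariant and contains $\sigma^\ell(a)-a$ for all $a\in R$. Dividing by it, we may assume that $\sigma^\ell=\id$. Since $\sigma$ is trivial on $\mm/\mm^2$, taking products shows that it is trivial on $\mm^r/\mm^{r+1}$ for all $r\geq 1$. Let $a\in R$ and put $b=\sigma(a)-a\in\mm^2$. If $b\in \mm^r$, then
\[
0=\sigma^\ell(a)-a=b+\sigma(b)+\dots+\sigma^{\ell-1}(b)\equiv \ell b \pmod{\mm^{r+1}},
\]
so that $b\in\mm^{r+1}$. Hence $b$ lies in $\bigcap_r\mm^r$, which is zero by Krull's intersection theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Let $f$ be a pointwise periodic automorphism of a variety $Y$ of dimension $d$. Take a non-empty affine open $U\subset Y$ and, by Noether normalization, a finite surjective morphism $\pi\colon U\to\mathbb{A}^d_k$. The set
\[
\Sigma=\{y\in U(k) \mid \pi(y)\in\ZZ^d\}
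\]
is dense in $Y$, because its image $\ZZ^d$ is dense in $\mathbb{A}^d_k$ and so its closure has dimension $d$. As $Y$ is reduced and separated, it is enough to find a positive power of $f$ which fixes every point of $\Sigma$.

Spread out $f$, $U$ and $\pi$ over a $\ZZ$-finitely generated subring $A\subset k$. We obtain an automorphism, still denoted by $f$, of a model $\mathcal{Y}$, and an affine open $\mathcal{U}\subset\mathcal{Y}$ such that $\OO(\mathcal{U})$ is a finite module over $A[t_1,\dots,t_d]$, say with $e$ generators. A $\ZZ$-finitely generated ring has finite residue fields at its maximal ideals. Thus $A$ has a maximal ideal $\pp_1$ of some residue characteristic $p>0$, and a maximal ideal of the non-zero ring $A[1/p]$ gives a maximal ideal $\pp_2\subset A$ of another residue characteristic. Put
\[
q=\max(\#A/\pp_1,\#A/\pp_2), \qquad S=\{s\in\mathcal{Y}\mid \#\kappa(s)\leq q^e\},
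\]
where $\kappa(s)$ is the residue field at $s$. The set $S$ is finite, since $\mathcal{Y}$ is of finite type over $\ZZ$, and $f$ permutes it. The rings $\OO_{\mathcal{Y},s}/\mm_s^2$ with $s\in S$ are finite too. After replacing $f$ by a positive power, we may therefore assume that $f$ fixes each $s\in S$ and acts trivially on $\OO_{\mathcal{Y},s}/\mm_s^2$. We claim that $f$ now fixes every $y\in\Sigma$.

Let $B$ be the image of the evaluation map $\OO(\mathcal{U})\to k$ at $y$. Since the $t_j$ take integer values at $y$, the ring $B\supset A$ is generated by $e$ elements as an $A$-module. By lying over, for $i=1,2$ there is a maximal ideal $\qq_i\subset B$ above $\pp_i$, and $\#B/\qq_i\leq q^e$. Viewed in $\Spec B\subset\mathcal{U}$, these ideals are two points of $S$, of different residue characteristics, to which $y$ specializes.

Suppose that $y$ has exact period $n>1$, and let $\ell$ be a prime factor of $n$. One of our two points, say $s$, has residue characteristic different from $\ell$. Put $R=\OO_{\mathcal{Y},s}$, and let $\sigma$ be the automorphism of $R$ induced by $f^{n/\ell}$. The point $y$ factors through the monomorphism $\Spec R\to\mathcal{Y}$, and so corresponds to a homomorphism $\varphi\colon R\to k$. The equality $f^n(y)=y$ reads $\varphi\circ\sigma^\ell=\varphi$. Lemma \ref{lem:local} gives $\varphi\circ\sigma=\varphi$, that is, $f^{n/\ell}(y)=y$. This contradicts the choice of $n$.
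\end{proof}

\begin{corollary}\label{cor:group}
Let $G$ be a group variety over $k$. If every element of $G(k)$ has finite order, then $G$ is trivial.
\end{corollary}

\begin{proof}
The automorphism $(g,h)\mapsto(g,gh)$ of the variety $G\times G$ has $n$-th iterate $(g,h)\mapsto (g,g^nh)$, so it is pointwise periodic. By Theorem \ref{thm:periodic}, the morphism $g\mapsto g^n$ is constant for some $n\geq 1$. Its differential at the identity is multiplication by $n$. Hence the tangent space of $G$ at the identity is zero, and $G$ is a point.
\end{proof}

\begin{remark}
The second prime is there because Lemma \ref{lem:local} fails when $\ell$ is the residue characteristic. For an example with $\ell=2$, take $R=\ZZ[t]_{(2,t)}$, $\sigma(t)=-t$ and $\varphi(t)=2$.
\end{remark}

\section{Torsion automorphism groups of projective varieties}

Let $X$ be a projective variety over $k$. We use two foundational facts, both valid in every characteristic.
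\begin{enumerate}
\item \emph{The theorem of the base} \cite[Th\'eor\`eme~5.1]{Kleiman}. The group $\NS(X)$ of line bundles on $X$ modulo algebraic equivalence is finitely generated.
\item \emph{Hilbert schemes} \cite[\S3 and \S4.c]{Grothendieck}. The automorphism functor of $X$ is represented by a group scheme $\Aut_{X/k}$, which is identified, by taking graphs, with an open subscheme of the Hilbert scheme of $X\times X$. Given a very ample line bundle on $X\times X$, this Hilbert scheme is a disjoint union of projective schemes, one for each Hilbert polynomial.
\end{enumerate}
We also recall the linear ancestor of Lemma \ref{lem:local}.

\begin{lemma}[Minkowski]\label{lem:minkowski}
Every torsion subgroup of $\GL_r(\ZZ)$ injects into $\GL_r(\ZZ/6\ZZ)$.
\end{lemma}

\begin{proof}
Otherwise there is a matrix $M\equiv 1 \pmod 6$ of prime order $\ell$. The determinant of $T=1+M+\dots+M^{\ell-1}$ is congruent to $\ell^r$ modulo $6$, and so is non-zero. Now $T(M-1)=0$ gives $M=1$, a contradiction.
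\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $m$ be the order of the torsion subgroup of $\NS(X)$. The group $m\NS(X)$ is free of finite rank, is stable under $\Aut_k(X)$, and contains the class of a very ample line bundle $L$. By Lemma \ref{lem:minkowski}, the bundles $g^*L$ with $g\in\Aut_k(X)$ fall into finitely many classes in $\NS(X)$. With respect to $L\boxtimes L$, the graph of $g$ has Hilbert polynomial
\[
n\longmapsto \chi\bigl(X,(L\otimes g^*L)^{\otimes n}\bigr).
\]
This depends only on the class of $g^*L$, because Euler characteristics are constant in connected families of line bundles. Thus only finitely many polynomials occur, and $\Aut_{X/k}$ is of finite type. Its reduced identity component is a group variety, which is trivial by Corollary \ref{cor:group}. By translation, each of the finitely many connected components of $\Aut_{X/k}$ has a single $k$-point.
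\end{proof}

\section{Automorphisms of arithmetically hyperbolic varieties}

The hypothesis on integral points enters only now, in the same way as in \cite[\S6]{J}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\Aut_k(X)$ and $x\in X(k)$. Spreading out, we find a model $\mathcal{X}$ over a $\ZZ$-finitely generated subring $A\subset k$ such that $f$ comes from an automorphism of $\mathcal{X}$ over $A$ and $x$ comes from $\mathcal{X}(A)$. The orbit of $x$ lies in the image of the finite set $\mathcal{X}(A)$. Hence $f$ is pointwise periodic, and it has finite order by Theorem \ref{thm:periodic}. Theorem \ref{thm:torsion} now shows that $\Aut_k(X)$ is finite.
\end{proof}

\end{document}
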